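\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate}
\usepackage{hyperref}
\newcommand{\Levy}{L\'{e}vy}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\bm{e}}
\newcommand{\n}{\bm{n}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Hyp}[thm]{Hypothesis}
\allowdisplaybreaks

\begin{document}
\begin{center}
\Large\textbf{Kac Killing Penalization for Recurrent \Levy\ Processes: the Constant Clock and Arbitrary Radon Measures}
\end{center}
\begin{center}
Claude\\
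Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an arbitrary recurrent \Levy\ process with local times, weighted by the Kac killing functional of a Radon measure. We give a necessary and sufficient condition on the measure for the associated Sturm--Liouville equation to have a positive solution that is integrable with respect to it. Under this condition the penalization limit exists along deterministic times, and its density is characterized by a Fredholm equation and by the Sturm--Liouville equation. This removes three assumptions from a theorem of Iba: compact support of the measure, regular variation of the resolvent density, and absolute integrability of its Fourier transform. Just outside our condition the limit can fail to exist, even for Brownian motion. We also prove a continuous-time form of the Kesten--Spitzer ratio theorem for the hitting time of a point.
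\end{abstract}

\section{Introduction}
\subsection{Penalization Problem}
Let $((X_t),(\F_t),(\P_x))$ be a real \Levy\ process with local times $(L_t^y)$, and write $\P_x[\cdot]$ for expectation. For a nonzero positive Radon measure $\mu$ on $\R$, put
\[
A_t^\mu:=\int_\R L_t^y\,\mu(dy),\qquad \Gamma_t^\mu:=\exp(-A_t^\mu).
\]
The \emph{Kac killing penalization problem} asks for the limit
\begin{align}\label{penal}
\lim_{t\to\infty}\frac{\P_x[F_s\cdot\Gamma_t^\mu]}{\P_x[\Gamma_t^\mu]},
\end{align}
where $F_s$ belongs to the space $b\F_s$ of bounded $\F_s$-measurable functionals. This is the \emph{constant clock} problem. In the \emph{exponential clock} problem, $t$ is replaced by an independent exponential time $\e_q$ of rate $q\to0+$.

For Brownian motion, Roynette--Vallois--Yor \cite{RVY} found the limit when $\int(1+|y|)\,\mu(dy)<\infty$ and described it by a Sturm--Liouville equation. Certain potentials that are integrable on only one half-line have also been treated; see \cite{RVY,Yano}. For symmetric $\alpha$-stable processes with $1<\alpha\le2$, Yano--Yano--Yor \cite{YYY} proved that the limit exists when $\int(1+|y|^{\alpha-1})\,\mu(dy)<\infty$.

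For general \Levy\ processes, Takeda--Yano \cite{TY} studied penalization by the local time at one point, with random clocks. They assumed that the characteristic exponent $\Psi$ satisfies
\begin{align}
\int_0^\infty|q+\Psi(\lambda)|^{-1}\,d\lambda<\infty\qquad\text{for }q>0.\tag{\textbf{A}}
\end{align}
The closest result to ours is the following. The notation $r_q$, $h$, $\LL$ is recalled below, and $\mu[f]:=\int f\,d\mu$.

\begin{thm}[Theorems 1.4, 1.6 and B.1 of Iba \cite{Iba}]\label{Iba-thm}
Let $X$ be recurrent and satisfy \textup{(\textbf{A})}, and let $\mu$ have compact support. Then $r_q(0)\P_x[\Gamma^\mu_{\e_q}]$ converges to a positive function $\varphi^\mu(x)$, and the exponential clock limit has density $\varphi^\mu(X_s)\Gamma_s^\mu/\varphi^\mu(x)$ on $\F_s$. The function $\varphi^\mu$ is the only continuous solution of
\[
f(x)=C+\int h(x-y)f(y)\,\mu(dy),\qquad\mu[f]=1,
\]
and the only continuous solution of $\LL f=f\cdot\mu$ with $f-h$ bounded. If $q\mapsto r_q(0)$ is regularly varying at $0+$ with index in $(-1,0)$, the constant clock gives the same limit.
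\end{thm}

We remove (\textbf{A}) and regular variation, and we replace compact support by a condition that is necessary and sufficient for the equations to be solvable. Tauberian theorems no longer give the constant clock limit in this generality. We use instead the inequality in Lemma \ref{sqrt} and an anti-concentration estimate for the killing time.

\subsection{\Levy\ Process, Resolvent, and Generator}
Let $\P_0[e^{i\lambda X_t}]=e^{-t\Psi(\lambda)}$, let $\Pi$ be the \Levy\ measure, and put $m^2:=\P_0[X_1^2]\in(0,\infty]$. Let $T_B:=\inf\{t>0:X_t\in B\}$ and $T_y:=T_{\{y\}}$. Our standing assumption says only that $X$ is recurrent and has local times in the usual sense.

\begin{Hyp}\label{Hyp}
The process $X$ is recurrent, it is not a compound Poisson process, and $\P_0(T_0=0)=1$.
\end{Hyp}

For recurrent processes this is strictly weaker than (\textbf{A}). For example, it holds for the centered pure-jump process with $\Pi(dy)=y^{-2}1_{(0,1)}(y)\,dy$, for which $|\Psi(\lambda)|\sim|\lambda|\log|\lambda|$ at infinity.

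We use the following standard facts (Chapters II, IV and V of \cite{Bertoin}; see also Section 2 of \cite{TY}). The $q$-resolvent has a bounded continuous density $r_q(y-x)$, and
\begin{gather}
\P_x\Big[\int_0^\infty e^{-qt}\,dL^y_t\Big]=r_q(y-x),\qquad \P_x[e^{-qT_y}]=\frac{r_q(y-x)}{r_q(0)},\label{rq}\\
r_q(x)+r_q(-x)=\frac1\pi\int_\R\cos(\lambda x)\Re\frac1{q+\Psi(\lambda)}\,d\lambda.\label{Fourier}
\end{gather}
The last integral converges absolutely, so $r_q$ vanishes at infinity. By recurrence, $r_q(0)\to\infty$ as $q\to0+$, every point is hit almost surely, and $X$ is centered if $m^2<\infty$. Let $\n$ be the measure of excursions away from $0$. Then
\begin{align}\label{N}
N(t):=\n(T_0>t)\qquad\text{satisfies}\qquad q\int_0^\infty e^{-qt}N(t)\,dt=\frac1{r_q(0)}.
\end{align}

Let $\LL$ and $\widehat\LL$ be the generators of $X$ and $-X$. As in \cite{Iba}, for a signed Radon measure $\nu$ we write $\LL f=\nu$ if, for every $\chi\in C_c^\infty(\R)$, the function $f\widehat\LL\chi$ is integrable and $\int f\widehat\LL\chi\,dx=\int\chi\,d\nu$.

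\subsection{Renormalized Zero Resolvent}
Put $h_q(x):=r_q(0)-r_q(-x)$. Under (\textbf{A}), the next proposition is essentially contained in Takeda--Yano \cite{TY}, who built on Port--Stone \cite{PS}, Pant\'{\i} \cite{Panti} and Tsukada \cite{Tsukada}. In Appendix \ref{App} we prove it under Hypothesis \ref{Hyp} alone.

\begin{prop}\label{h}
As $q\to0+$, $h_q$ converges locally uniformly to a non-negative, continuous, subadditive function $h$. Put $H(x):=h(x)+h(-x)$.
\begin{enumerate}[(i)]
\item $h_q\le H$, $|h(x)-h(y)|\le H(x-y)$, and $H(x)\to\infty$ as $|x|\to\infty$.
\item $g(x,y):=\P_x[L^y_{T_0}]=h(x)+h(-y)-h(x-y)\le H(x)\wedge H(y)$.
\item $\P_0[H(X_t)]<\infty$, and $h(X_t-y)-L_t^y$ is a martingale under each $\P_x$.
\item $h(x)\ge|x|/m^2$, and $h(x)/|x|\to1/m^2$ as $|x|\to\infty$. If $m^2=\infty$, then $h(x+y)-h(y)\to0$ as $|y|\to\infty$. If $m^2<\infty$, then $r_q(0)\sim1/(m\sqrt{2q})$ as $q\to0+$.
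\end{enumerate}
\end{prop}

\subsection{Main Results}
For a positive Radon measure $\nu$ and a Borel function $f\ge0$, define
\begin{gather*}
\mathscr E_\nu(f):=\nu[f^2h]+\iint f(x)g(x,y)f(y)h(y)\,\nu(dx)\nu(dy),\\
\Capa(\nu):=\sup\Big\{\frac{\nu[fh]^2}{\mathscr E_\nu(f)}:\ 0<\mathscr E_\nu(f)<\infty\Big\}\qquad(\sup\emptyset:=0).
\end{gather*}
Let $\iota_\pm:=1$ if $\int_{\{\pm y>0\}}|y|\,\mu(dy)<\infty$, and $\iota_\pm:=0$ otherwise. We call $\mu$ \emph{admissible} if
\[
\begin{cases}\iota_+=1\ \text{ or }\ \iota_-=1&\text{when }m^2<\infty,\\[1mm]
\displaystyle\lim_{R\to\infty}\Capa(1_{\{|y|>R\}}\cdot\mu)=0&\text{when }m^2=\infty.\end{cases}
\]
In many cases this is an integral test.

\begin{prop}\label{test}
If $\mu[h]<\infty$, then $\mu$ is admissible. The converse holds if $m^2=\infty$ and there is $\delta>0$ such that, for all large $|y|$, either $h(y)=0$ or $h(y)\ge\delta H(y)$.
\end{prop}

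The converse applies to all symmetric processes of infinite variance. It also applies to all strictly stable processes of index $\alpha\in(1,2)$, for which $h(\pm x)=c_\pm x^{\alpha-1}$ when $x>0$. In particular, for symmetric stable processes of these indices, admissibility is exactly the condition of \cite{YYY}.

Our main result is as follows.

\begin{thm}\label{main1}
For every nonzero positive Radon measure $\mu$, the limit
\[
\varphi^\mu(x):=\lim_{t\to\infty}\P_x[\Gamma_t^\mu h(X_t)]
\]
exists and is continuous in $x$, and $\varphi^\mu(X_t)\Gamma_t^\mu$ is a martingale.
\begin{enumerate}[(i)]
\item If $\mu$ is admissible, then $\varphi^\mu>0$ on $\R$, and for all $x\in\R$, $s\ge0$ and $F_s\in b\F_s$,
\begin{align}\label{limit}
\lim_{t\to\infty}\frac{\P_x[F_s\cdot\Gamma_t^\mu]}{\P_x[\Gamma_t^\mu]}
=\lim_{q\to0+}\frac{\P_x[F_s\cdot\Gamma_{\e_q}^\mu]}{\P_x[\Gamma_{\e_q}^\mu]}
=\P_x\left[F_s\cdot\frac{\varphi^\mu(X_s)\Gamma_s^\mu}{\varphi^\mu(x)}\right].
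\end{align}
The convergence is uniform over $|F_s|\le1$. Moreover,
\[
0<\liminf_{t\to\infty}\frac{\P_x[\Gamma_t^\mu]}{N(t)}\le\limsup_{t\to\infty}\frac{\P_x[\Gamma_t^\mu]}{N(t)}\le\varphi^\mu(x).
\]
\item If $\mu$ is not admissible, then $\varphi^\mu\equiv0$ and $\P_x[\Gamma_t^\mu]=o(N(t))$.
\item If $m^2<\infty$ or $\mu[H]<\infty$, then
\begin{align}\label{exact}
\lim_{t\to\infty}\frac{\P_x[\Gamma_t^\mu]}{N(t)}=\lim_{q\to0+}r_q(0)\P_x[\Gamma^\mu_{\e_q}]=\varphi^\mu(x).
\end{align}
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{S4}.

Without compact support, the integral in the Fredholm equation of Theorem \ref{Iba-thm} may diverge, so its kernel has to be compensated. Put
\[
(b^\mu,c^\mu):=\begin{cases}\Big(\dfrac{\iota_+-\iota_-}{2m^2},\dfrac{\iota_++\iota_-}2\Big)&\text{if }m^2<\infty,\\[2mm](0,1)&\text{if }m^2=\infty.\end{cases}
\]

\begin{thm}\label{main2}
Let $f\in C(\R)$ satisfy $\mu[|f|]<\infty$. If $\mu$ is admissible, the following are equivalent:
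\begin{enumerate}
\item $f=\varphi^\mu$.
\item $\mu[f]=c^\mu$, and $f$ satisfies, with $b=b^\mu$, the Fredholm equation
\begin{align}\label{Fred}
f(x)=f(0)+bx+\int_\R\big(h(x-y)-h(-y)\big)f(y)\,\mu(dy)\qquad\text{for }x\in\R.
\end{align}
\item $f$ is bounded below and satisfies the Sturm--Liouville equation
\begin{align}\label{SL}
\LL f=f\cdot\mu,
\end{align}
with $\mu[f]=1$ if $m^2=\infty$, and with $\lim_{x\to\pm\infty}f(x)/|x|=\iota_\pm/m^2$ if $m^2<\infty$.
\end{enumerate}
The function $\varphi^\mu$ always satisfies $\mu[\varphi^\mu]<\infty$. If $\mu$ is not admissible and $f$ is a solution of (\ref{SL}) that is bounded below, then $f\equiv0$.
\end{thm}

The proof is given in Sections \ref{S2} and \ref{S3}. If $\mu$ has compact support, then $(b^\mu,c^\mu)=(0,1)$, and we recover Theorem \ref{Iba-thm}.

One might hope that (\ref{penal}) exists, and that (\ref{exact}) holds, for every $\mu$. Neither is true.

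\begin{prop}\label{counter}
\begin{enumerate}[(i)]
\item Let $X$ be a standard Brownian motion, and let $w\ge0$ be continuous with $w(y)=o(|y|)$ as $|y|\to\infty$. There is a measure $\mu$ with $\mu[1+w]<\infty$ such that the limit (\ref{penal}) fails to exist for $x=0$ and some $F_1\in b\F_1$.
\item Let $X$ be strictly $\alpha$-stable without negative jumps, $1<\alpha<2$, and let $\mu$ be Lebesgue measure on $(0,\infty)$. Then $\mu$ is admissible, but $r_q(0)\P_0[\Gamma_{\e_q}^\mu]\to\varphi^\mu(0)/\alpha$.
\end{enumerate}
\end{prop}

The limit (\ref{penal}) does exist for some non-admissible measures, such as Lebesgue measure on $\R$. We do not classify these.

\subsection{Organization}
Section \ref{S2} studies $\varphi^\mu$ and the two equations. Section \ref{S3} shows that $\varphi^\mu\not\equiv0$ exactly when $\mu$ is admissible, and proves Theorem \ref{main2} and Proposition \ref{test}. Section \ref{S4} proves Theorem \ref{main1}, and Section \ref{S5} proves Proposition \ref{counter}. Appendix \ref{App} contains the proofs of Proposition \ref{h} and of four auxiliary lemmas.

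\section{Fredholm and Sturm--Liouville Equations}\label{S2}
From now on we drop the superscript $\mu$ from $A$, $\Gamma$ and $\varphi$ when no confusion can arise. The constant $C$ may change from line to line.

\subsection{Auxiliary Lemmas}
The following lemmas are proved in Appendix \ref{App}.

\begin{lem}\label{sqrt}
We have $r_q>0$ on $\R$, and $q\mapsto\sqrt q\,r_q(0)$ is non-decreasing.
\end{lem}

\begin{lem}\label{last}
Let $f\ge0$ be Borel, and let $Z\ge0$ be adapted, left-continuous and non-increasing. Then
\begin{gather}
r_q(0)\,\n[f(X_{\e_q});\e_q<T_0]=\P_0[f(X_{\e_q})],\label{entrance}\\
r_q(0)\,\P_x[Z_{\e_q}f(X_{\e_q})]\le\P_x\Big[\int_0^\infty Z_t\,dL_t^x\Big]\P_x[f(X_{\e_q})].\label{lastexit}
\end{gather}
\end{lem}

\begin{lem}\label{moment}
For $q,\lambda>0$, we have
\[
\P_0[H(X_{\e_q})]\le2r_q(0),\qquad\P_0\big[(H(X_{\e_q})-\lambda r_q(0))^+\big]\le\frac{1024\,r_q(0)}\lambda.
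\]
\end{lem}

\begin{lem}\label{Liouville}
A bounded Borel function $D$ with $\P_x[D(X_{\e_q})]=D(x)$ for all $x$ and $q$ is constant.
\end{lem}

We also record two consequences of Proposition \ref{h} (iii):
\begin{align}\label{hinv}
\P_x[h(X_{\e_q})]=h(x)+r_q(-x),\qquad\P_x[h(X_t);t<T_0]=h(x).
\end{align}

\subsection{Invariant Functions}
Let $\zeta$ be the first time at which $A$ exceeds an independent standard exponential variable, and put
\[
u_t(x):=\P_x[\Gamma_t]=\P_x(\zeta>t).
\]
After this variable is added to $\F_0$, $\zeta$ is a stopping time. For Borel $f\ge0$,
\begin{align}\label{killing}
\P_x[f(X_\zeta);\zeta<T_0]=\P_x\Big[\int_0^{T_0}\Gamma_sf(X_s)\,dA_s\Big]\le\int g(x,y)f(y)\,\mu(dy).
\end{align}
Under $\P_x$, the process $A$ evaluated at the inverse of $L^x$ is a subordinator. It is nonzero because $r_1>0$. Hence
\[
\kappa_x:=\P_x\Big[\int_0^\infty\Gamma_t\,dL^x_t\Big]=\P_x[L_\zeta^x]<\infty.
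\]
Write $\kappa:=\kappa_0$. By the strong Markov property, $\P_x[L^0_\zeta]\le\kappa$. By (\ref{lastexit}), $r_q(0)\P_x[\Gamma_{\e_q}]\le\kappa_x$, so $\zeta<\infty$ almost surely.

We call a Borel function $f$ \emph{invariant} if $|f|\le C(1+H)$ and $\P_x[\Gamma_tf(X_t)]=f(x)$ for all $x$ and $t$. We write $f\preceq f'$ if for every $\eps>0$ there is $C_\eps$ with $f\le f'+\eps H+C_\eps$. For a finite positive measure $\nu$, splitting the integral according to the size of $H(y)$ gives
\begin{align}\label{small}
\int g(\cdot,y)\,\nu(dy)\le\int(H(\cdot)\wedge H(y))\,\nu(dy)\preceq0.
\end{align}

\begin{lem}\label{compare}
The limit $\varphi$ exists, is invariant, and satisfies
\begin{align}\label{formula}
0\le\varphi(x)=h(x)+\P_x[L^0_\zeta]-\P_x[h(X_\zeta)]\le h(x)+\kappa.
\end{align}
If $f$ is invariant, $c\in\R$ and $f\preceq ch$, then $f\le c\varphi$.
\end{lem}
\begin{proof}
Stopping the martingale $h(X_t)-L_t^0$ at $\zeta$ gives
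\[
\P_x[\Gamma_th(X_t)]=h(x)+\P_x[L^0_{t\wedge\zeta}]-\P_x[h(X_\zeta);\zeta\le t]\le h(x)+\kappa.
\]
Letting $t\to\infty$ yields (\ref{formula}). Invariance follows from the Markov property and dominated convergence. If $f$ is invariant and $f\preceq ch$, then (\ref{lastexit}) and Lemma \ref{moment} give
\[
f(x)=\P_x[\Gamma_{\e_q}f(X_{\e_q})]\le c\,\P_x[\Gamma_{\e_q}h(X_{\e_q})]+\kappa_x\,\frac{\eps(H(x)+2r_q(0))+C_\eps}{r_q(0)}.
\]
Let $q\to0+$ and then $\eps\to0+$.
\end{proof}

Formula (\ref{formula}) is the analogue, for killing by $\mu$, of a known formula for killing on a compact set; see Iba--Rivero \cite{IR} and Theorem 2.4 of Zhao \cite{Zhao}.

\begin{lem}\label{inv}
Let $f\ge0$ be invariant. Then $f$ is continuous, it is either identically zero or strictly positive, and $f(X_t)-A_t^{f\cdot\mu}$ is a martingale. Moreover,
\begin{align}\label{mass}
\mu[f]=\lim_{q\to0+}\frac{\P_0[f(X_{\e_q})]}{r_q(0)}<\infty.
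\end{align}
\end{lem}
\begin{proof}
Since $1-\Gamma_t=\int_0^t(\Gamma_t/\Gamma_s)\,dA_s$, the Markov property and invariance give $\P_x[f(X_t)]=f(x)+\P_x[A_t^{f\cdot\mu}]$. This is the martingale property, and it implies
\begin{align}\label{resolv}
\P_x[f(X_{\e_q})]=f(x)+\int r_q(y-x)f(y)\,\mu(dy).
\end{align}
As $r_q(y)/r_q(0)\uparrow1$, we obtain (\ref{mass}). The limit is finite by Lemma \ref{moment}.

The integral in (\ref{resolv}) is therefore continuous in $x$. So is $\P_x[(f\wedge k)(X_{\e_q})]$ for each $k$, because $X_{\e_q}$ has a density. As $k\to\infty$, this function converges locally uniformly to the left side of (\ref{resolv}), since $f(x+z)\le C(1+H(x)+H(z))$. Thus $f$ is continuous. The dichotomy follows from $f(x)=\P_x[\Gamma_{\e_1}f(X_{\e_1})]$, since $\Gamma>0$ and $r_1>0$.
\end{proof}

\subsection{Equivalence of the Equations}
Whenever we refer to (\ref{Fred}), it is understood that $b=0$ if $m^2=\infty$.

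\begin{lem}\label{FtoSL}
If $f\in C(\R)$, $\mu[|f|]<\infty$, and (\ref{Fred}) holds for some $b$, then $f$ is invariant and satisfies (\ref{SL}).
\end{lem}
\begin{proof}
By Proposition \ref{h} and Fubini's theorem, $|f|\le C(1+H)$ and $f(X_t)-A_t^{f\cdot\mu}$ is a martingale. Stop it at $t\wedge\zeta$. Since
\[
\P_x[f(X_\zeta);\zeta\le t]=\P_x\Big[\int_0^t\Gamma_sf(X_s)\,dA_s\Big]=\P_x[A^{f\cdot\mu}_{t\wedge\zeta}],
\]
we see that $f$ is invariant.

The martingale property also gives (\ref{resolv}). The function $1+H$ is submultiplicative and $\P_0[H(X_1)]<\infty$, so $\int_{|z|\ge1}H\,d\Pi<\infty$ by Theorem 25.3 of \cite{Sato}. For $\chi\in C_c^\infty(\R)$,
\begin{align}\label{bigjump}
\widehat\LL\chi(y)-\int_{|z|\ge1}\chi(y-z)\,\Pi(dz)\quad\text{is bounded with compact support.}
\end{align}
Hence $(1+H)\widehat\LL\chi\in L^1(\R)$. Multiply (\ref{resolv}) by $(q-\widehat\LL)\chi(x)$ and integrate, using $\int r_q(y-x)(q-\widehat\LL)\chi(x)\,dx=\chi(y)$. The result is $\int f\widehat\LL\chi\,dx=\int\chi f\,d\mu$.
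\end{proof}

\begin{lem}\label{SLtoF}
Let $f\in C(\R)$ be bounded below, and let $\nu$ be a finite signed measure. Suppose that either $f(X_t)-A_t^\nu$ is a local martingale under each $\P_x$, or $\LL f=\nu$. Then there is $b\in\R$, with $b=0$ if $m^2=\infty$, such that
\[
f(x)=f(0)+bx+F(x),\qquad F(x):=\int\big(h(x-y)-h(-y)\big)\,\nu(dy).
\]
\end{lem}
\begin{proof}
We may assume $f\ge0$. In the first case, optional stopping at $T_x$ under $\P_z$, Fatou's lemma and Proposition \ref{h} (ii) give
\[
f(x)\le f(z)+\P_z[A^{|\nu|}_{T_x}]\le f(z)+|\nu|(\R)H(x-z).
\]
Thus $v:=f-F$ satisfies $|v(x)-v(z)|\le2|\nu|(\R)H(x-z)$, and $v(X_t)$ is a local martingale under each $\P_x$. For fixed $z$, the process $v(X_t+z)-v(X_t)$ is then a bounded martingale. By Lemma \ref{Liouville}, $v(\cdot+z)-v$ is constant. Since $v$ is continuous, it is affine. If $m^2=\infty$, then $H(x)=o(|x|)$, so $v$ is constant.

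In the second case, take a probability density $\chi\in C_c^\infty(\R)$ and put
\[
f_\chi(x):=\int f(y)\chi(y-x)\,dy,\qquad\nu_\chi(x):=\int\chi(y-x)\,\nu(dy).
\]
Apply (\ref{bigjump}) to a test function that dominates $\chi(\cdot-x)$ for all $x$ in a given compact set. This shows that $\int_{|z|\ge1}f_\chi(x+z)\,\Pi(dz)$ is locally bounded in $x$. By Fubini's theorem, the smooth function $f_\chi$ satisfies $\LL f_\chi=\nu_\chi$ pointwise. By It\^o's formula, $f_\chi(X_t)-\int_0^t\nu_\chi(X_s)\,ds$ is a local martingale. So the first case applies to $f_\chi$ and $\nu_\chi(x)\,dx$.

Now let the support of $\chi$ shrink to $\{0\}$. The integral terms converge to $F(x)$, because $y\mapsto h(x-y)-h(-y)$ is bounded and continuous. The slopes converge too, as one sees by taking $x=1$.
\end{proof}

By Lemmas \ref{inv} and \ref{SLtoF}, every non-negative invariant function satisfies (\ref{Fred}) for some $b$. In particular, $\varphi$ satisfies (\ref{Fred}) and (\ref{SL}). We now solve (\ref{Fred}).

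\begin{prop}\label{solve}
Let $f\in C(\R)$ satisfy $\mu[|f|]<\infty$ and (\ref{Fred}).
\begin{enumerate}[(i)]
\item If $m^2=\infty$, then $f=\mu[f]\varphi$. In particular, $\mu[\varphi]=1$ unless $\varphi\equiv0$.
\item If $m^2<\infty$, then
\[
s_\pm(f):=\lim_{x\to\pm\infty}\frac{f(x)}{|x|}=\frac{\mu[f]}{m^2}\pm b,
\]
and the pair $s_\pm(f)$ determines $f$. If $\iota_\pm=0$, then $s_\pm(f)=0$. Finally, $s_\pm(\varphi)=\iota_\pm/m^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{FtoSL}, $f$ is invariant.

(i) Equation (\ref{Fred}) reads $f(x)=f(0)+\mu[f]h(x)-\int g(x,y)f(y)\,\mu(dy)$. By (\ref{small}), $\pm f\preceq\pm\mu[f]h$. Apply Lemma \ref{compare} to $f$ and to $-f$.

(ii) The formula for $s_\pm(f)$ follows by dominated convergence. If two solutions have the same slopes, their difference $d$ is invariant and $\pm d\preceq0$, so $d=0$ by Lemma \ref{compare}. If $\iota_\pm=0$, then $\mu[|f|]<\infty$ forces $s_\pm(f)=0$.

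Suppose that $\iota_+=1$; the case $\iota_-=1$ is symmetric. By (\ref{formula}), it suffices to show that $\P_x[h(X_\zeta)]=o(x)$ as $x\to+\infty$. We split this expectation into three parts.
\begin{itemize}
\item The event $\{\zeta\ge T_0\}$ contributes at most $\P_0[h(X_\zeta)]\le\kappa$.
\item The event $\{\zeta<T_0,\,X_\zeta>0\}$ contributes $o(x)$, by (\ref{killing}) and (\ref{small}).
\item The function $h_-(y):=h(y)-y/m^2$ is non-negative and dominates $h$ on $(-\infty,0]$, and $h_-(X_t)-L^0_t$ is a martingale. So $\{X_\zeta\le0\}$ contributes at most $\P_x[h_-(X_\zeta)]\le h_-(x)+\kappa=o(x)$.
\end{itemize}
This proves the claim.
\end{proof}

\section{Admissible Measures}\label{S3}
By (\ref{hinv}) and the Markov property, $\n[h(X_t);t<T_0]$ does not depend on $t>0$. By (\ref{entrance}) and (\ref{hinv}), it equals $1$. So
\[
\n_t:=h(X_t)1_{\{t<T_0\}}\cdot\n
\]
defines a consistent family of probability measures on $\F_t$. They describe the process conditioned to avoid zero \cite{Panti,TY}. For a positive Radon measure $\nu$ that vanishes near $0$, put
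\[
p(\nu):=\lim_{t\to\infty}\n_t[1-\Gamma_t^\nu].
\]
The next lemma adapts the second moment argument behind the Martin capacity of Benjamini--Pemantle--Peres \cite{BPP}.

\begin{lem}\label{cap}
We have $p(\nu)\le\Capa(\nu)\le2p(\nu)$.
\end{lem}
\begin{proof}
For $y\neq0$, the compensation formula gives $r_q(y)=r_q(0)\,\n[\int_0^{T_0}e^{-qt}\,dL^y_t]$. Letting $q\to0+$, we get $\n[L^y_{T_0}]=1$. Put $w(y):=\n[\int_0^{T_0}\Gamma^\nu_s\,dL^y_s]$. Using $1-\Gamma_t^\nu=\int_0^t\Gamma^\nu_s\,dA^\nu_s$, the Markov property and (\ref{hinv}), we find
\[
p(\nu)=\nu[wh],\qquad1-w(y)=\int w(x)g(x,y)\,\nu(dx).
\]
Therefore $\mathscr E_\nu(w)=\nu[wh]=p(\nu)$, which gives the first inequality.

For the second, let $0<\mathscr E_\nu(f)<\infty$. Given the path, mark times according to a Poisson process with intensity $dA^\nu$. Let $Z_t$ be the sum of $f(X_s)$ over the marked times $s\le t$. Then $\n_t[Z_t]\to\nu[fh]$ and $\n_t(Z_t>0)\le p(\nu)$. Also,
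\[
\n_t[Z_t^2]=\n_t\big[A_t^{f^2\cdot\nu}+(A_t^{f\cdot\nu})^2\big]\le\nu[f^2h]+2\iint f(x)g(x,y)f(y)h(y)\,\nu(dx)\nu(dy),
\]
which is at most $2\mathscr E_\nu(f)$. The Cauchy--Schwarz inequality gives $\nu[fh]^2\le2p(\nu)\mathscr E_\nu(f)$.
\end{proof}

\begin{prop}\label{positive}
We have $\varphi\not\equiv0$ if and only if $\mu$ is admissible.
\end{prop}
\begin{proof}
If $m^2<\infty$, this follows from Proposition \ref{solve} (ii). Let $m^2=\infty$ and $\nu_R:=1_{\{|y|>R\}}\cdot\mu$. For any $\nu$, let $\psi^\nu(x)$ be the decreasing limit of $\P_x[\Gamma_t^\nu h(X_t);t<T_0]$ as $t\to\infty$. By the Markov property,
\begin{align}\label{psi}
1-p(\nu_R)=\n[\Gamma_s^{\nu_R}\psi^{\nu_R}(X_s);s<T_0]\qquad\text{for all }s>0.
\end{align}

Suppose that $\mu$ is admissible. By Lemma \ref{cap}, $p(\nu_R)<1$ for some $R$. Since $N(s)\to0$, (\ref{psi}) shows that $\psi^{\nu_R}$ is unbounded. Let $K:=[-R,R]$. We have $\Gamma_t^\mu=\Gamma_t^{\nu_R}$ on $\{t<T_K\}$. By (\ref{hinv}), $\P_x[h(X_t);T_K\le t<T_0]\le\max_Kh$. Thus $\varphi\ge\psi^{\nu_R}-\max_Kh$, and so $\varphi\not\equiv0$.

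Conversely, suppose that $\varphi\not\equiv0$, so that $\mu[\varphi]=1$. Since $\P_x[\Gamma_th(X_t);T_0\le t]\le\kappa$, we have $\psi^{\nu_R}\ge\psi^\mu\ge\varphi-\kappa$. Take $s=\e_q$ in (\ref{psi}) and let $R\to\infty$. By monotone convergence and (\ref{entrance}),
\[
\liminf_{R\to\infty}\big(1-p(\nu_R)\big)\ge\n[\psi^\mu(X_{\e_q});\e_q<T_0]\ge\frac{\P_0[\varphi(X_{\e_q})]-\kappa}{r_q(0)}.
\]
By (\ref{mass}), the right side tends to $1$ as $q\to0+$. Hence $p(\nu_R)\to0$, and $\mu$ is admissible by Lemma \ref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have seen that $\mu[\varphi]<\infty$ and that $\varphi$ solves (\ref{Fred}) and (\ref{SL}). If $\mu$ is admissible, Propositions \ref{solve} and \ref{positive} show that $\varphi$ has the stated mass, coefficient $b$ and slopes. So 1 implies 2 and 3. By Lemma \ref{SLtoF}, a solution of (\ref{SL}) that is bounded below solves (\ref{Fred}) for some $b$. Hence Proposition \ref{solve} shows that each of 2 and 3 implies 1. It also shows that such a solution vanishes when $\mu$ is not admissible.
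\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
For $m^2<\infty$, the first assertion follows from Proposition \ref{h} (iv). For $m^2=\infty$, it follows from $\Capa(\nu)\le\nu[h]$, a consequence of the Cauchy--Schwarz inequality.

For the converse, suppose that $\mu[h]=\infty$. For large $R$, choose a bounded Borel set $B\subset\{|y|>R,\ h(y)>0\}$ with $I:=\int_Bh\,d\mu\ge1$. On $B$ we have $g(x,y)\le H(x)\le h(x)/\delta$. Thus $\mathscr E_{\nu_R}(1_B)\le I+I^2/\delta$, and $\Capa(\nu_R)\ge\delta/(1+\delta)$.
\end{proof}

\section{Kac Killing Penalization}\label{S4}
\subsection{A Ratio Theorem for Hitting Times}
\begin{lem}\label{Tauber}
Let $w\ge0$ be non-increasing on $(0,\infty)$, and put $\widetilde w(q):=q\int_0^\infty e^{-qs}w(s)\,ds$. Suppose that $r_q(0)\widetilde w(q)\le B$ for all $q>0$. Then $w(t)\le eB/r_{1/t}(0)$. If moreover $\liminf_{q\to0+}r_q(0)\widetilde w(q)>0$, then $\liminf_{t\to\infty}r_{1/t}(0)w(t)>0$.
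\end{lem}
\begin{proof}
First, $w(t)\le t^{-1}\int_0^tw(s)\,ds\le e\,\widetilde w(1/t)\le eB/r_{1/t}(0)$. Next, suppose that $r_q(0)\widetilde w(q)\ge c>0$ for small $q$, and fix $\eps\in(0,1)$. By Lemma \ref{sqrt}, for large $t$,
\[
\frac{c\sqrt\eps}{r_{1/t}(0)}\le\frac c{r_{\eps/t}(0)}\le\widetilde w(\eps/t)\le w(t)+\frac\eps t\int_0^tw(s)\,ds\le w(t)+\frac{\eps eB}{r_{1/t}(0)}.
\]
Choose $\eps$ so small that $c\sqrt\eps>\eps eB$.
\end{proof}

Apply the lemma to $N$, using (\ref{N}). Apply it also to $t\mapsto u_t(x)$, using the bound $r_q(0)\P_x[\Gamma_{\e_q}]\le h_q(x)+\kappa$, which comes from the strong Markov property at $T_0$. With Lemma \ref{sqrt}, we obtain, for all large $t$ and all $x$,
\begin{align}\label{bounds}
\begin{gathered}
C^{-1}\le r_{1/t}(0)N(t)\le e,\qquad N(t/2)\le CN(t),\\
N(t)\ge C^{-1}t^{-1/2},\qquad u_t(x)\le C(1+H(x))N(t).
\end{gathered}
\end{align}

For random walks, the next result goes back to Kesten--Spitzer \cite{KS} and Kesten \cite{Kesten}; see also Ornstein \cite{Ornstein}. Our proof follows the plan of Section 32 of Spitzer \cite{Spitzer}. For \Levy\ processes, results on these tails under regular variation or scaling assumptions are in \cite{GR,GLM}.

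\begin{prop}\label{ratio}
For all $x$ and $t>0$, we have $\P_x(T_0>t)\le H(x)N(t)$. Moreover,
\[
\lim_{t\to\infty}\frac{\P_x(T_0>t)}{N(t)}=h(x).
\]
\end{prop}
\begin{proof}
By (\ref{hinv}), $\P_0[g(x,-X_{\e_q})]=h_q(x)=r_q(0)\P_x(T_0>\e_q)$. By (\ref{entrance}), uniqueness of Laplace transforms and right-continuity,
\begin{align}\label{KSid}
\P_x(T_0>t)=\n[g(x,-X_t);t<T_0].
\end{align}
This gives the bound.

If $m^2=\infty$, then $g(x,-y)\to h(x)$ as $|y|\to\infty$. For each $R$,
\[
\n(|X_t|\le R,\ t<T_0)\le N(t/2)\sup_z\P_z(|X_{t/2}|\le R)=o(N(t)),
\]
by (\ref{bounds}) and because the concentration function of $X_t$ tends to zero. The limit now follows from (\ref{KSid}).

If $m^2<\infty$, then $1/(qr_q(0))\sim m\sqrt{2/q}$. Karamata's Tauberian theorem and the monotone density theorem give
\begin{align}\label{Nfin}
N(t)\sim m\sqrt{\frac2{\pi t}},
\end{align}
and likewise $\P_x(T_0>t)\sim h(x)N(t)$ for $x\ne0$. The case $x=0$ is trivial.
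\end{proof}

\subsection{Anti-Concentration of the Killing Time}
We use the Kolmogorov--Rogozin inequality (Chapter 2 of \cite{Petrov}). Fix $a>0$ and put $Q(\xi):=\sup_sP(s\le\xi\le s+a)$. The inequality states that, for independent real random variables $\xi_i$ and an absolute constant $C$,
\[
Q(\xi_1+\dots+\xi_k)\le C\Big(\sum_{i=1}^k(1-Q(\xi_i))\Big)^{-1/2}.
\]

\begin{prop}\label{anti}
For every $a>0$,
\[
\Delta(t,a):=\sup_x\P_x(t<\zeta\le t+a)\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{prop}
\begin{proof}
Under $\P_y$, let $G$ be the starting time of the first excursion from $y$ of length greater than $1$. Then $S:=G+1$ is a finite stopping time. By It\^o's excursion theory, the path before $G$ is independent of this excursion. Consequently,
\begin{align}\label{product}
\P_y[\Gamma_S;G\in ds,X_S\in dz]=\alpha_y(ds)\beta_y(dz),
\end{align}
where $\alpha_y(ds):=\P_y[\Gamma_G;G\in ds]$ and $\beta_y$ is a subprobability measure.

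The law of $G$ does not depend on $y$. It is the law of a nonzero subordinator, the sum of the lengths of the short excursions, at an independent exponential time. Hence it has unbounded support, and $Q(G)\le1-2\delta$ for some $\delta>0$.

Call $y$ \emph{good} if the total mass $|\alpha_y|$ is at least $1-\delta$, and \emph{bad} otherwise. The measure $\alpha_y$ is dominated by the law of $G$. So, for good $y$, a variable $\xi$ with law $\alpha_y/|\alpha_y|$ satisfies
\[
Q(\xi)\le\frac{1-2\delta}{1-\delta}\le1-\delta.
\]

Now iterate, using the shift operators $\theta$. Put $S_0:=0$, $S_{i+1}:=S_i+S\circ\theta_{S_i}$, $Y_i:=X_{S_i}$ and $G_i:=S_{i+1}-S_i-1$. Define $J$ by $S_J<\zeta\le S_{J+1}$, so that
\[
\zeta=J+G_0+\dots+G_{J-1}+(\zeta-S_J).
\]
Condition on $J$ and $Y_0,\dots,Y_J$. By (\ref{product}) and the strong Markov property, the variables $G_0,\dots,G_{J-1},\zeta-S_J$ are then independent, and $G_i$ has law $\alpha_{Y_i}/|\alpha_{Y_i}|$. If at least $k$ of $Y_0,\dots,Y_{J-1}$ are good, the conditional probability of $\{t<\zeta\le t+a\}$ is therefore at most $C/\sqrt{\delta k}$.

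When $Y_i$ is bad, the conditional probability of surviving from $S_i$ to $S_{i+1}$ is at most $1-\delta$. So the probability that at least $k$ of $Y_0,\dots,Y_{J-1}$ are bad is at most $(1-\delta)^k$.

In the remaining case $J<2k$, and so $\zeta\le S_{2k}$. The law of $S_{2k}$ does not depend on the starting point. Therefore
\[
\Delta(t,a)\le\frac C{\sqrt{\delta k}}+(1-\delta)^k+\P_0(S_{2k}>t).
\]
Let $t\to\infty$ and then $k\to\infty$.
\end{proof}

By the Markov property at time $t/2$ and (\ref{bounds}), for fixed $x$ and $a$,
\begin{align}\label{shift}
0\le u_t(x)-u_{t+a}(x)\le u_{t/2}(x)\Delta(t/2,a)=o(N(t)).
\end{align}

\subsection{Identification of the Limit}
We call $f$ a \emph{cluster function} if $u_{t_n}/N(t_n)\to f$ pointwise for some sequence $t_n\to\infty$.

\begin{lem}\label{cluster}
Every sequence $t_n\to\infty$ has a subsequence along which $u_t/N(t)$ converges pointwise. Every cluster function $f$ is invariant, and $0\le f\le\varphi$.
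\end{lem}
\begin{proof}
By (\ref{bounds}), we may assume that $u_{t_n}/((1+H)N(t_n))$ converges in the weak-$*$ topology of $L^\infty(\R)$. For each $x$, the measure $\P_x[\Gamma_{\e_1}(1+H(X_{\e_1}));X_{\e_1}\in dy]$ is finite and absolutely continuous. Thus
\[
\frac{\P_x(\zeta>t_n+\e_1)}{N(t_n)}=\frac{\P_x[\Gamma_{\e_1}u_{t_n}(X_{\e_1})]}{N(t_n)}
\]
converges. Integrate (\ref{shift}) against $e^{-a}\,da$ and use $\Delta\le1$. This shows that $u_{t_n}(x)/N(t_n)$ has the same limit.

Let $f$ be a cluster function. Since $\P_x[\Gamma_su_t(X_s)]=u_{t+s}(x)$, (\ref{shift}) and dominated convergence show that $f$ is invariant. Distinguishing whether or not $T_0\le t/2$, we get
\[
u_t(x)-\P_x(T_0>t)\le\P_x(T_0\le t<\zeta)\le u_{t/2}(0)+u_{t/2}(x)\sup_z\P_z(T_0\le t/2<\zeta).
\]
For each $a$, the supremum is at most $\Delta(t/2,a)+u_a(0)$, so it tends to $0$. By (\ref{bounds}) and Proposition \ref{ratio}, $f\le h+C$. Lemma \ref{compare} gives $f\le\varphi$.
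\end{proof}

\begin{prop}\label{exactprop}
If $\mu[H]<\infty$ or $m^2<\infty$, then $u_t/N(t)\to\varphi$ pointwise.
\end{prop}
\begin{proof}
It suffices to show that every cluster function $f$ satisfies $f\ge\varphi$.

Suppose first that $\mu[H]<\infty$. We have $\P_x(T_0>t)-u_t(x)\le\P_x(\zeta\le t<T_0)$. Distinguish whether or not $\zeta\le t/2$, and use (\ref{killing}) and Proposition \ref{ratio}. This gives
\[
\P_x(\zeta\le t<T_0)\le N(t/2)\int g(x,y)H(y)\,\mu(dy)+u_{t/2}(x)\sup_z\P_z(\zeta\le t/2<T_0).
\]
For $a<t/2$, (\ref{killing}) and $g(z,y)\le H(y)$ bound the supremum by
\[
\Delta(t/2-a,a)+\int H(y)\P_y(T_0>a)\,\mu(dy).
\]
Letting $t\to\infty$ and then $a\to\infty$, we see that the supremum tends to $0$. Hence
\[
f\ge h-C\int g(\cdot,y)H(y)\,\mu(dy).
\]
By (\ref{small}), $-f\preceq-h$. Lemma \ref{compare} gives $f\ge\varphi$.

Now let $m^2<\infty$ and let $\mu$ be arbitrary. For large $R$, let $\Gamma^R$, $u^R$ and $\varphi_R$ correspond to $1_{[-R,R]}\cdot\mu$. As $R\to\infty$, $\varphi_R$ decreases to a function $\varphi_\infty$ with $\varphi\le\varphi_\infty\le h+C$. By dominated convergence, $\varphi_\infty$ is invariant. So $\varphi_\infty=\varphi$ by Lemma \ref{compare}.

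Since $h(y)\ge|y|/m^2$, splitting according to whether $|X_t|\le\eps\sqrt t$ gives
\[
u_t^R(x)-u_t(x)\le u_{t/2}^R(x)\sup_z\P_z(|X_{t/2}|\le\eps\sqrt t)+\frac{m^2}{\eps\sqrt t}\P_x[(\Gamma_t^R-\Gamma_t)h(X_t)].
\]
Divide by $N(t)$. The first part of the proof, (\ref{Nfin}) and the central limit theorem yield
\[
\varphi_R(x)-f(x)\le C\eps\,\varphi_R(x)+C\eps^{-1}\big(\varphi_R(x)-\varphi(x)\big),
\]
where $C$ depends only on $m$. Let $R\to\infty$ and then $\eps\to0+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The assertions before (i) follow from Lemmas \ref{compare} and \ref{inv}. Assertion (ii) follows from Proposition \ref{positive} and Lemma \ref{cluster}. Assertion (iii) follows from Proposition \ref{exactprop} by taking Laplace transforms, since $\int_0^\infty N(t)\,dt=\infty$.

Let $\mu$ be admissible. By Proposition \ref{positive} and Lemma \ref{inv}, $\varphi>0$. We claim that there is $c_0>0$ such that
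\begin{align}\label{claim}
\text{every cluster function equals }c\varphi\text{ for some }c\in[c_0,1].
\end{align}
For $m^2<\infty$, this is contained in Proposition \ref{exactprop}. For $m^2=\infty$, each cluster function equals $c\varphi$ with $c\le1$, by Lemmas \ref{cluster}, \ref{inv}, \ref{SLtoF} and Proposition \ref{solve} (i). To bound $c$ from below, use $h\le\lambda r_q(0)+(H-\lambda r_q(0))^+$. By (\ref{lastexit}) and Lemma \ref{moment},
\[
\P_0[\Gamma_{\e_q}h(X_{\e_q})]\le\lambda r_q(0)\P_0[\Gamma_{\e_q}]+\frac{1024\,\kappa}\lambda.
\]
The left side tends to $\varphi(0)>0$. Taking $\lambda$ large gives $\liminf_{q\to0+}r_q(0)\P_0[\Gamma_{\e_q}]>0$. By Lemma \ref{Tauber} and (\ref{bounds}), $\liminf_{t\to\infty}u_t(0)/N(t)>0$. This proves (\ref{claim}).

The bounds on $u_t(x)/N(t)$ in (i) follow from (\ref{claim}) and Lemma \ref{cluster}. Together with (\ref{shift}) and (\ref{bounds}), they also give
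\[
\frac{u_{t-s}(y)}{u_t(x)}\longrightarrow\frac{\varphi(y)}{\varphi(x)}\qquad\text{for all }x,y\in\R\text{ and }s\ge0.
\]
For $t>s$, the measure $\Gamma_t\cdot\P_x/u_t(x)$ has density $\Gamma_su_{t-s}(X_s)/u_t(x)$ on $\F_s$. This converges almost surely to $\Gamma_s\varphi(X_s)/\varphi(x)$, which has mean one. By Scheff\'e's lemma it converges in $L^1(\P_x)$. This proves the constant clock limit in (\ref{limit}), uniformly over $|F_s|\le1$.

The exponential clock ratio is the average of the constant clock ratios against the probability measure proportional to $e^{-qt}u_t(x)\,dt$. Since $\int_0^\infty u_t(x)\,dt=\infty$, this measure escapes to infinity as $q\to0+$. So the two limits agree.
\end{proof}

\section{Counterexamples}\label{S5}
\begin{proof}[Proof of Proposition \ref{counter} (i)]
Let $\mathscr M$ be the set of positive measures $\nu$ on $\{|y|\ge1\}$ with $\nu[1+w]<\infty$. It is complete for the distance $|\nu-\nu'|[1+w]$. For $\nu\in\mathscr M$ and $t\ge1$, put $\mu:=\delta_0+\nu$ and
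\[
F_1:=1_{\{T_1<T_{-1}\wedge1\}}-1_{\{T_{-1}<T_1\wedge1\}},\qquad\Phi_t(\nu):=\frac{\P_0[F_1\cdot\Gamma^\mu_t]}{\P_0[\Gamma^\mu_t]}.
\]
Each $\Phi_t$ is continuous on $\mathscr M$, because $\P_0[L_t^y]\le\P_0[L_t^0]$ for all $y$.

The measures with $(\iota_+,\iota_-)=(1,0)$ are dense in $\mathscr M$. Indeed, choose $y_k\le-2^k(1+w(y_k))$. Then truncate a given $\nu$ to a compact set and add a small multiple of $\sum_k2^{-k}(1+w(y_k))^{-1}\delta_{y_k}$.

For such a measure, Theorem \ref{main2} gives $\varphi''=2\varphi\cdot\mu$ and $s_-(\varphi)=0$. So $\varphi$ is convex and non-decreasing, and $\varphi'(0+)\ge2\varphi(0)$. In particular, $\varphi(1)-\varphi(-1)\ge2\varphi(0)$. Let $c:=\P_0[\exp(-L^0_{T_1});T_1<T_{-1}\wedge1]>0$. By Theorem \ref{main1}, optional stopping and symmetry,
\[
\lim_{t\to\infty}\Phi_t(\nu)=c\,\frac{\varphi(1)-\varphi(-1)}{\varphi(0)}\ge2c.
\]
Hence the open set $\bigcup_{t>n}\{\Phi_t>c\}$ is dense for each $n$. By symmetry, so is $\bigcup_{t>n}\{\Phi_t<-c\}$. By Baire's theorem, some $\nu$ lies in all of these sets, and then $\Phi_t(\nu)$ does not converge.
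\end{proof}

\begin{proof}[Proof of Proposition \ref{counter} (ii)]
Let $\P_0[e^{-\lambda X_t}]=e^{\sigma t\lambda^\alpha}$ for $\lambda\ge0$, where $\sigma>0$. We use the following classical facts (Chapters VI--VIII of \cite{Bertoin}). With $\Phi(q):=(q/\sigma)^{1/\alpha}$,
\[
r_q(0)=\Phi'(q),\qquad\P_y[e^{-qT_0}]=e^{-\Phi(q)y}\quad(y>0),\qquad\P_0(X_t>0)=1-\frac1\alpha.
\]
For $y>0$ we get $h_q(y)\le\Phi'(q)\Phi(q)y\to0$. Thus $\mu[h]=0$, and $\mu$ is admissible.

Started from $y>0$, the process stays positive until $T_0$. Hence $\varphi(y)=e^{-\Phi(1)y}\varphi(0)$, and $\mu[\varphi]=1$ gives $\varphi(0)=\Phi(1)$.

On the other hand, $A_t$ is the time spent in $(0,\infty)$ up to $t$. By the generalized arcsine law, $A_{\e_q}$ has the gamma distribution with shape $1-1/\alpha$ and rate $q$ under $\P_0$. Therefore
\[
r_q(0)\P_0[\Gamma_{\e_q}]=\frac{\Phi(1)}\alpha\,q^{\frac1\alpha-1}\Big(\frac q{q+1}\Big)^{1-\frac1\alpha}\longrightarrow\frac{\varphi(0)}\alpha.\qedhere
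\]
\end{proof}

\appendix
\section{Appendix: Proofs of Auxiliary Results}\label{App}
\begin{proof}[Proof of Lemma \ref{sqrt}]
By (\ref{rq}) and the strong Markov property,
\begin{align}\label{supermult}
r_q(x)r_q(y)\le r_q(0)r_q(x+y).
\end{align}
Since $r_q$ is positive near $0$, it is positive everywhere. The resolvent equation gives $r_p(0)-r_q(0)=(q-p)\int r_p(x)r_q(-x)\,dx$. Hence, by the Cauchy--Schwarz inequality and (\ref{supermult}),
\begin{align}\label{deriv}
-\frac d{dq}r_q(0)=\int r_q(x)r_q(-x)\,dx\le\int r_q(x)^2\,dx\le r_q(0)\int r_q(2x)\,dx=\frac{r_q(0)}{2q}.
\end{align}
This is the required monotonicity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{last}]
By translation we may take $x=0$. Let $\gamma$ be the last zero before $\e_q$. The zero set is Lebesgue null, so the compensation formula of excursion theory gives
\[
\P_0[Z_\gamma f(X_{\e_q})]=\P_0\Big[\int_0^\infty e^{-qt}Z_t\,dL_t^0\Big]\,\n[f(X_{\e_q});\e_q<T_0].
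\]
Taking $Z\equiv1$ gives (\ref{entrance}). Then $Z_{\e_q}\le Z_\gamma$ gives (\ref{lastexit}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{h} (i) and (ii), for subsequential limits]
Put
\begin{align}\label{gq}
\begin{aligned}
g_q(x,y)&:=\P_x\Big[\int_0^{T_0}e^{-qt}\,dL_t^y\Big]=r_q(y-x)-\frac{r_q(-x)r_q(y)}{r_q(0)}\\
&\phantom{:}=h_q(x)+h_q(-y)-h_q(x-y)-\frac{h_q(x)h_q(-y)}{r_q(0)}.
\end{aligned}
\end{align}
For the moment define $H(x):=g(x,x)$. It is the increasing limit of $g_q(x,x)$, so it is even. Since $g_q(z,x)\le g_q(x,x)$ for all $z$, the Markov property at $\e_1$ gives
\[
g_q(x,x)\le g_1(x,x)+\P_x(\e_1<T_0)\,g_q(x,x).
\]
Hence $H(x)\le g_1(x,x)r_1(0)/r_1(-x)$. So $H$ is locally bounded, and $H(x)\to0$ as $x\to0$. Also, $\liminf_{|x|\to\infty}H(x)\ge r_q(0)$ for every $q$, so $H(x)\to\infty$ as $|x|\to\infty$.

Taking $Z_t=1_{\{t\le T_0\}}$ and $f\equiv1$ in (\ref{lastexit}) gives
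\[
0\le h_q(x)=r_q(0)\P_x(\e_q\le T_0)\le H(x).
\]
By (\ref{supermult}), $h_q$ is subadditive, so $|h_q(x)-h_q(y)|\le H(x-y)$. By the Arzel\`a--Ascoli theorem, every sequence $q_n\to0+$ has a subsequence along which $h_q$ converges locally uniformly.

Let $h$ be any such limit. It is non-negative, continuous and subadditive. By (\ref{gq}), $g(x,y)=h(x)+h(-y)-h(x-y)$, and in particular $H(x)=h(x)+h(-x)$. Subadditivity gives $g(x,y)\le H(x)\wedge H(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
Write $a:=\Re\Psi\ge0$. For $p>0$, we have $a(p+a)\le|p+\Psi|^2$ and $|\Psi|\le|p+\Psi|$. Hence
\[
\Re\frac\Psi{q+\Psi}\cdot\Re\frac1{p+\Psi}=\frac{(qa+|\Psi|^2)(p+a)}{|q+\Psi|^2|p+\Psi|^2}\le\frac{q+p+a}{|q+\Psi|^2}\le\Big(1+\frac pq\Big)\Re\frac1{q+\Psi}.
\]
Since $\P_0[1-\cos(\lambda X_{\e_q})]=\Re(\Psi/(q+\Psi))(\lambda)$, (\ref{Fourier}) gives
\[
\P_0[h_p(X_{\e_q})+h_p(-X_{\e_q})]\le2(1+p/q)\,r_q(0).
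\]
The first inequality follows by Fatou's lemma as $p\to0+$.

For the second, we use a maximal inequality argument of Ottaviani type. Fix $\ell>0$ and suppose that $p:=\P_0(H(X_{\e_q})>\ell)>0$. Let $\Sigma_k$ be the partial sums of independent copies $\xi_i$ of $X_{\e_q}$. Let $M$ be independent of them and geometric on $\{1,2,\dots\}$ with parameter $p$. Then $\Sigma_M$ has the law of $X_{\e_{pq}}$.

The first index $i$ with $H(\xi_i)>\ell$ is an independent copy of $M$, so it is at most $M$ with probability at least $1/2$. On this event, since $H$ is even and subadditive, the first index $k$ with $H(\Sigma_k)>\ell/2$ satisfies $k\le M$. Then $H(\Sigma_M)>\ell/4$ or $H(\Sigma_M-\Sigma_k)>\ell/4$. Given $k\le M$, the law of $\Sigma_M-\Sigma_k$ is a mixture of $\delta_0$ and the law of $\Sigma_M$. By the first inequality and Lemma \ref{sqrt},
\[
\frac12\le2P\big(H(\Sigma_M)>\ell/4\big)\le\frac{16\,r_{pq}(0)}\ell\le\frac{16\,r_q(0)}{\ell\sqrt p}.
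\]
Thus $p\le1024\,r_q(0)^2/\ell^2$. Integrate over $\ell>\lambda r_q(0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Liouville}]
By the strong Markov property at $T_0$,
\[
D(x)-D(0)=\P_x[D(X_{\e_q})-D(0);\e_q<T_0].
\]
The right side tends to $0$ as $q\to0+$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{h}]
Let $h$ still be any subsequential limit. By Lemma \ref{moment}, $\P_0[H(X_t)]<\infty$ for almost every $t$. Every $t>0$ is a sum of two such times, so this holds for all $t$. By (\ref{rq}) and the Markov property,
\[
e^{-pt}\P_x[h_p(X_t)]=h_p(x)+\P_x\Big[\int_0^te^{-ps}\,dL_s^0\Big]-(1-e^{-pt})r_p(0).
\]
By Lemma \ref{sqrt}, $pr_p(0)\to0$ as $p\to0+$. Dominated convergence along the subsequence gives $\P_x[h(X_t)]=h(x)+\P_x[L_t^0]$. This proves (iii), and hence (\ref{hinv}).

By subadditivity, the limits $s_\pm:=\lim_{x\to\infty}h(\pm x)/x$ exist, and $h(\pm x)\ge s_\pm x$ for $x>0$. By (ii), the difference of two subsequential limits is additive and continuous, hence linear. So the convergence of $h_q$ will follow once we show that $s_+=s_-=1/m^2$.

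\emph{The case $m^2=\infty$.} Suppose that $s_++s_->0$. Lemmas \ref{moment} and \ref{sqrt} then give $\P_0[|X_{\e_q}|]\le C/\sqrt q$ for $q\le1$. Therefore
\[
\Big|\frac{\Psi(\lambda)}{q+\Psi(\lambda)}\Big|=\big|1-\P_0[e^{i\lambda X_{\e_q}}]\big|\le\frac{C|\lambda|}{\sqrt q}.
\]
Taking $q=4C^2\lambda^2$ gives $|\Psi(\lambda)|\le4C^2\lambda^2$ for small $\lambda$. This contradicts $m^2=\infty$. So $s_\pm=0$.

Next, let $k$ be a locally uniform limit of $h(\cdot+y_n)-h(y_n)$, where $|y_n|\to\infty$. Such limits exist along subsequences, and $|k(x)-k(y)|\le H(x-y)$. Since $r_q$ vanishes at infinity, (\ref{hinv}) gives $\P_x[k(X_{\e_q})]=k(x)$. By Lemma \ref{Liouville}, each difference $k(\cdot+z)-k$ is constant, so $k$ is linear. As $|k(x)|\le H(x)=o(|x|)$, we get $k=0$. This proves the statement on increments in (iv).

\emph{The case $m^2<\infty$.} The variable $\sqrt q\,X_{\e_q}$ has density $\rho_q(y):=\sqrt q\,r_q(y/\sqrt q)$, whose Fourier transform is $q/(q+\Psi(\sqrt q\lambda))$. We claim that this transform converges in $L^2$ to $(1+m^2\lambda^2/2)^{-1}$.

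Since $\Psi(\lambda)\sim m^2\lambda^2/2$ at $0$, dominated convergence applies on $\{|\sqrt q\lambda|\le\delta\}$ for small $\delta$. On the complement, the squared $L^2$ norm is at most $q^{3/2}\int_{|\lambda|>\delta}|\Psi|^{-2}\,d\lambda$. This integral is finite. Indeed, $(1+\Psi)^{-1}$ is the Fourier transform of the bounded probability density $r_1$. So it lies in $L^2$, and it stays away from $1$ on $\{|\lambda|>\delta\}$. This proves the claim.

Thus $\rho_q\to\rho$ in $L^2$, where $\rho(y):=e^{-\sqrt2|y|/m}/(\sqrt2\,m)$. By Scheff\'e's lemma, the convergence also holds in $L^1$. By the equality in (\ref{deriv}),
\[
-\frac d{dq}r_q(0)\sim q^{-3/2}\int\rho(y)^2\,dy=\frac{q^{-3/2}}{2\sqrt2\,m},\qquad\text{so}\qquad r_q(0)\sim\frac1{m\sqrt{2q}}.
\]
The variables $\sqrt q\,X_{\e_q}$ are bounded in $L^2$, so (\ref{hinv}) gives
\[
\sqrt q\,r_q(0)=\sqrt q\,\P_0[h(X_{\e_q})]\longrightarrow(s_++s_-)\frac m{2\sqrt2}.
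\]
Hence $s_++s_-=2/m^2$.

Finally, $D(y):=h(y+1)-h(y)$ is bounded, and $x^{-1}\int_0^xD(y)\,dy\to\pm s_\pm$ as $x\to\pm\infty$. So $D(\cdot/\sqrt q)$ converges to $s_+1_{(0,\infty)}-s_-1_{(-\infty,0)}$ in the weak-$*$ topology of $L^\infty(\R)$. By (\ref{hinv}),
\[
h(1)-h_q(1)=\P_0[D(X_{\e_q})]=\int D(y/\sqrt q)\rho_q(y)\,dy\longrightarrow\frac{s_+-s_-}2.
\]
The left side tends to $0$ along the subsequence that defines $h$. Therefore $s_+=s_-=1/m^2$.
\end{proof}

\end{document}
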